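\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tN}{\tilde N}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\Large\bf Superintegrability of the supereigenvalue models\\[2pt]
in the Ramond and Neveu-Schwarz sectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the $\beta$-deformed supereigenvalue model in the Ramond sector is
superintegrable. For every $\beta>0$ we construct a basis of its even observables which does
not depend on the number of eigenvalues. The average of each basis element is a product of
linear factors over the boxes of a Young diagram. This gives the character expansion of the
partition function and a finite sum for every correlator, without computing powers of the
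$W$-operator. We obtain the corresponding results for the Laguerre and Jacobi weights in both
the Ramond and Neveu-Schwarz sectors, and for the Gaussian Neveu-Schwarz model.
\end{abstract}

\section{Introduction}

Several matrix models possess a basis of observables whose averages are known in closed form
for all matrix sizes. This property is called superintegrability \cite{MM}. For the classical
$\beta$-ensembles the basis consists of Jack polynomials \cite{Kadell,Okounkov}.
Supereigenvalue models \cite{AIMZ,CHMS,CHJMS} are the counterparts of these ensembles for the
super Virasoro algebra. In the Ramond sector, Chen, Wang, Wu and Zhao \cite{CWWZ} studied
\begin{equation}\label{Z}
\bar Z=\frac1\Lambda\int d^Nz\,d^N\theta\;\Delta_R(z,\theta)^\beta
\exp\Big[-\frac{\sqrt\beta}{\hbar}\sum_{i=1}^N\Big(z_i+\sum_{k\ge0}t_kz_i^k
+\sum_{k\ge0}\xi_kz_i^k\frac{\theta_i}{\sqrt{z_i}}\Big)\Big],
\end{equation}
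where $N$ is even, $z_i>0$, the $\theta_i$ and $\xi_k$ anticommute, $\Lambda$ is the integral at
$t=\xi=0$, and
\begin{equation}
\Delta_R(z,\theta)=\prod_{i<j}\Big(z_i-z_j-\frac{z_i+z_j}{2}\,
\frac{\theta_i\theta_j}{\sqrt{z_iz_j}}\Big).
\end{equation}
Its correlators are
\begin{equation}\label{defC}
C^{s_1,\dots,s_m}_{k_1,\dots,k_n}=\av{B_{k_1}\cdots B_{k_n}F_{s_1}\cdots F_{s_m}},\qquad
B_k=\sum_iz_i^k,\quad F_s=\sum_iz_i^s\frac{\theta_i}{\sqrt{z_i}}.
\end{equation}
We call $d=\sum k_i+\sum s_j$ the level. We set $\hbar=\sqrt\beta$; the general case follows on
multiplying (\ref{defC}) by $(\hbar/\sqrt\beta)^d$. We also write $\tN=\beta N+1-\beta$.

The main result of \cite{CWWZ} is the $W$-representation $\bar Z=e^{-\hat W}e^{-Nt_0}$. It
expresses the correlators of level $d$ through coefficients of the operator $\hat W^d$, which
have to be worked out level by level. Closed forms were found for the three families
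$C_{1,\dots,1}$, $C^{0,1}_{1,\dots,1}$ and $C_{2,1,\dots,1}$. In the Neveu-Schwarz sector
$\Delta_R$ is replaced by $\prod_{i<j}(z_i-z_j-\theta_i\theta_j)$. Operator expressions for the
Gaussian and chiral models in that sector were derived in \cite{WWWZ}, which ends by asking
whether supereigenvalue models have character expansions.

For $\beta=1$ there are a reduction of the Neveu-Schwarz model to the Hermitian one
\cite{Becker} and recursions in both sectors \cite{BO,Osuga}. Expansions in Jack superpolynomials
are known for other supersymmetric partition functions, which are defined by operators
\cite{WLLZ}. That basis does not have fully factorized averages in the model (\ref{Z}). It always
contains $\frac12(B_1^2-B_2)$, and the values in \cite{CWWZ} give
\[
\tfrac12\av{B_1^2-B_2}=\tfrac18N(\tN-\beta)\big(\beta(N-1)^2+N\big).
\]

A different family comes from the limit $q,t\to-1$ of Macdonald polynomials, introduced by
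Uglov \cite{Uglov}. Its connection with the super Virasoro algebra was found in \cite{BBT}. In
\cite{IOY} the limit was applied to $q$-deformed Selberg integrals to compute superconformal
blocks at low orders. In \cite{BV} symmetric functions were identified with the Fock space of
one boson and two fermions, and singular vectors with Uglov polynomials. The same limit defines
purely bosonic eigenvalue models \cite{Kimura}, for which superintegrability formulas were
conjectured in \cite{MiMy}. Our use of this limit, and of bosonization, is suggested by these
works.

In this letter, we answer the question of \cite{WWWZ} for all $\beta>0$. For the model (\ref{Z})
we construct a basis $U_\lambda$ of the even observables of level $d$. It is labelled by the
partitions $\lambda$ of $2d$ whose odd parts have even multiplicity, and it satisfies
\begin{equation}\label{intro}
\av{U_\lambda}=\frac{(-1)^{n(\lambda)}}{2^dH_\lambda}
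\prod_{\substack{(i,j)\in\lambda\\ i+j\ {\rm even}}}\big(\beta(N-i+1)+j-1\big)
\prod_{\substack{(i,j)\in\lambda\\ i+j\ {\rm odd}}}\big(\beta(N-i)+j\big).
\end{equation}
Here $n(\lambda)=\sum(i-1)\lambda_i$ and $H_\lambda$ is the hook product (\ref{H}). We prove this
as a special case of formulas for general Laguerre and Jacobi weights in both sectors. We also
solve the Gaussian Neveu-Schwarz model.

\section{A basis of observables for the supereigenvalue models}

Let us label the Ramond sector by $\delta=0$ and the Neveu-Schwarz sector by $\delta=1$. Put
\begin{equation}
\vt_i=\frac{\theta_i}{\sqrt{z_i}},\quad\kappa_{ij}=\frac{z_i+z_j}2\quad(\delta=0),\qquad\qquad
\vt_i=\theta_i,\quad\kappa_{ij}=1\quad(\delta=1).
\end{equation}
In both sectors $B_k=\sum z_i^k$ and $F_s=\sum z_i^s\vt_i$. We define
$\av{\mathcal O}=I(\mathcal O)/I(1)$, where
\begin{equation}\label{I}
I(\mathcal O)=\int_{z_1>\dots>z_N}\prod_iw(z_i)\,dz_i\int d^N\vt\;
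\prod_{i<j}(z_i-z_j-\kappa_{ij}\vt_i\vt_j)^\beta\;\mathcal O
\end{equation}
and $\int d^N\vt\,\vt_1\cdots\vt_N=1$. The ordering fixes the meaning of the $\beta$-th power. For
odd integer $\beta$ it can be dropped without changing the averages. We consider the weights
\begin{equation}\label{w}
\begin{array}{lll}
\text{Jacobi:}& w=z^{a-1}(1-z)^{b-1},& 0<z<1,\\
\text{Laguerre:}& w=z^{a-1}e^{-z},& z>0,\\
\text{Gaussian }(\delta=1):& w=e^{-z^2/2},& z\in\mathbb R,
\end{array}
\end{equation}
in the range
\begin{equation}\label{range}
\beta,a,b>0,\qquad 2a+\beta>\delta,\qquad 2b+\beta>1.
\end{equation}
Conditions on a parameter absent from $w$ are omitted. The model (\ref{Z}) is the Laguerre case
with $\delta=0$ and $a=\frac12$, where $z^{-1/2}$ is the Jacobian of $\theta\to\vt$. The Gaussian
and Laguerre cases with $\delta=1$ contain the Gaussian and chiral models of \cite{WWWZ}.

Write $\Delta(z)=\prod_{i<j}(z_i-z_j)$. Then
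\begin{equation}\label{expo}
\prod_{i<j}(z_i-z_j-\kappa_{ij}\vt_i\vt_j)^\beta
=\Delta(z)^\beta\exp\Big(-\beta\sum_{i<j}\frac{\kappa_{ij}}{z_i-z_j}\vt_i\vt_j\Big).
\end{equation}
In each term of the exponential the poles belong to disjoint pairs of variables. So (\ref{I})
is dominated by products of single and double integrals. These converge in the range
(\ref{range}), and $I(\mathcal O)$ is analytic in the parameters there.

Observables odd in the $F_s$ have zero average. Let $\mathcal A$ be the even part of the free
supercommutative algebra on $B_k$ ($k\ge1$) and $F_s$ ($s\ge0$). We give $B_k$ the level $k$ and
$F_s$ the level $s+\delta/2$, and denote the subspace of level $d$ by $\mathcal A_d$.

\medskip\noindent{\it The Grassmann integral.}
We use the notation of \cite{Mac} for partitions, the dominance order and the symmetric
functions $p_\lambda$, $m_\lambda$, $s_\lambda$. A strict partition is written as
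$\mu_1>\dots>\mu_m\ge0$ with $m$ even, by appending a zero if necessary. The Schur
$P$-functions $P_\mu$ form a basis of $\mathbb R[p_1,p_3,\dots]$ \cite[III.8]{Mac}. Hence we can
define a linear map $\Phi$ from symmetric functions onto $\mathcal A$ by
\begin{equation}\label{Phi}
\Phi(p_{2k_1}\cdots p_{2k_n}P_\mu)=
\begin{cases}
g^{m/2}B_{k_1}\cdots B_{k_n}F_{s_1}\cdots F_{s_m},&\mu=(2s_1+\delta,\dots,2s_m+\delta),\\
0,&\text{some }\mu_r\not\equiv\delta\pmod2,
\end{cases}
\end{equation}
where $g=(-1)^{\delta+1}\beta/2$. It sends degree $2d$ to level $d$ and annihilates odd degrees.

Let $z_i=x_i^2$, $K_{ij}=(x_i-x_j)/(x_i+x_j)$ and $\psi_r=\sum_ix_i^r\vt_i$. Nimmo's Pfaffian
formula \cite{Nimmo} can be written as
\begin{equation}\label{Nimmo}
P_\mu(x_1,\dots,x_N)\prod_{i<j}K_{ij}
=\int d^N\vt\;\psi_{\mu_1}\cdots\psi_{\mu_m}\exp\Big(\sum_{i<j}K_{ij}\vt_i\vt_j\Big).
\end{equation}
Indeed, both sides vanish for $m>N$. For $m\le N$, Schur's identity
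${\rm Pf}(K_{ij})=\prod_{i<j}K_{ij}$ turns the right side into
\[
\frac1{(N-m)!}\sum_{\sigma\in S_N}{\rm sgn}(\sigma)\,
\sigma\Big(x_1^{\mu_1}\cdots x_m^{\mu_m}\prod_{m<i<j}K_{ij}\Big).
\]
Division by $\prod_{i<j}K_{ij}$ gives the defining formula \cite[III (2.2)]{Mac} of $P_\mu$. An
appended zero has no effect, since $\sum_i\prod_{j\ne i}K_{ij}^{-1}=1$ for an odd number of
variables.

For a rational function $f(x)$ let
\begin{equation}
\pi_\delta(f)=2^{-N}\sum_{e_1,\dots,e_N=\pm1}f(e_1x_1,\dots,e_Nx_N)\prod_i(e_ix_i)^{-\delta}.
\end{equation}
This is a function of $z$. On polynomials, $\pi_\delta$ keeps the monomials all of whose
exponents have parity $\delta$, and divides them by $(x_1\cdots x_N)^\delta$. In each term on the
right of (\ref{Nimmo}), the variable $x_i$ occurs only in the factor that supplies $\vt_i$. So
$\pi_\delta$ acts factor by factor. Since $K_{ij}=(z_i+z_j-2x_ix_j)/(z_i-z_j)$, it makes the
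replacements
\begin{equation}\label{repl}
gK_{ij}\to-\frac{\beta\kappa_{ij}}{z_i-z_j},\qquad\psi_{2s+\delta}\to F_s,\qquad
\psi_{2s+1-\delta}\to0.
\end{equation}
Each term contains $(N-m)/2$ factors $K_{ij}$. Moreover $p_{2k}(x)=B_k$ and
$\Delta(z)\prod_{i<j}K_{ij}=\Delta(x)^2$. Comparing with (\ref{expo}), we obtain for every
symmetric function $f$
\begin{equation}\label{key}
\int d^N\vt\;\prod_{i<j}(z_i-z_j-\kappa_{ij}\vt_i\vt_j)^\beta\;\Phi(f)
=g^{N/2}\,\Delta(z)^{\beta-1}\,\pi_\delta\big(f(x)\Delta(x)^2\big).
\end{equation}

Let us check that $I(1)\ne0$. The Laplace expansion of $\Delta(x)$ along its odd powers is
$\sum_{|S|=N/2}\epsilon_SD_S\prod_{i\in S}x_i$. Here $D_S=\Delta(z_S)\Delta(z_{S^c})$,
$\epsilon_S=\pm1$ and $\epsilon_S\epsilon_{S^c}=(-1)^{N/2}$. Therefore
\[
\pi_0(\Delta(x)^2)=\sum_SD_S^2\prod_{i\in S}z_i,\qquad
\pi_1(\Delta(x)^2)=(-1)^{N/2}\sum_SD_S^2 .
\]
Each has constant sign on the relevant domain. Thus
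\begin{equation}\label{ratio}
\av{\Phi(f)}=\frac{\int\pi_\delta\big(f\Delta(x)^2\big)\,|\Delta(z)|^{\beta-1}\prod_iw(z_i)dz_i}
{\int\pi_\delta\big(\Delta(x)^2\big)\,|\Delta(z)|^{\beta-1}\prod_iw(z_i)dz_i}.
\end{equation}
The integrands are symmetric, so the $z_i$ need no longer be ordered.

\medskip\noindent{\it Uglov polynomials.}
Let $M_\lambda$ be the monic Macdonald functions, and put
\begin{equation}\label{lim}
q=-e^{-\ep},\qquad t=-e^{-\beta\ep},\qquad\ep\to0^+.
\end{equation}
Macdonald's scalar product tends to
\begin{equation}
(p_\lambda,p_\mu)_\beta=\beta^{-\#\{\text{even parts of }\lambda\}}\,(p_\lambda,p_\mu)_1,
\end{equation}
where $(\ ,\ )_1$ is the Hall product. The limit is positive definite, so the Gram-Schmidt
construction of $M_\lambda$ converges. The functions $J_\lambda=\lim M_\lambda$ are the Uglov
polynomials of rank two \cite{Uglov}. They are orthogonal, and $J_\lambda-m_\lambda$ is a
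combination of the $m_\mu$ with $\mu<\lambda$. The coefficients are rational in $\beta$ and
regular for $\beta>0$.

For a box $(i,j)\in\lambda$ put
\[
c=j-1-\beta(i-1),\qquad h=\lambda_i-j+\beta(\lambda'_j-i+1),\qquad h'=h+1-\beta .
\]
The colour of the box is $i+j$ modulo $2$. For $e=0,1$ we define
\begin{equation}\label{H}
[u]^{(e)}_\lambda=\prod_{\text{boxes of colour }e}(u+c),\qquad
H_\lambda=\prod_{\text{even hooks}}h,\qquad H'_\lambda=\prod_{\text{even hooks}}h',
\end{equation}
where the last two products run over the boxes of even hook length. Under (\ref{lim}),
Macdonald's factor $b_\lambda(i,j)$ tends to $h/h'$ for an even hook and to $1$ for an odd one.
With this substitution the tableau formula \cite[VI (7.13$'$)]{Mac} gives $J_\lambda$ explicitly,
and the norm formula \cite[VI (6.19)]{Mac} gives
\begin{equation}\label{norm}
(J_\lambda,J_\lambda)_\beta=H'_\lambda/H_\lambda .
\end{equation}

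We need some facts about 2-cores \cite[I.1, Ex.\ 8]{Mac}. The 2-core of $\lambda$ is the
staircase that remains when as many dominoes as possible are removed. The number of removed
dominoes equals the number of even hooks. Let $\mathcal D_d$ be the set of partitions of $2d$
with empty 2-core. Each of them has $d$ even hooks and $d$ boxes of each colour. A partition
$\mu$ with at most $N$ parts has empty 2-core exactly when $N/2$ of the numbers $\mu_i+N-i$ are
odd.

Let us consider the spans of the Schur functions with a fixed 2-core. By the Murnaghan-Nakayama
rule, each is preserved by $E=\sum_kp_{2k}\,\partial/\partial p_{2k}$. Since
$(f_1,f_2)_\beta=(\beta^{-E}f_1,f_2)_1$, these spans are mutually orthogonal. Now $J_\lambda$ is
$s_\lambda$ minus its orthogonal projection on the $s_\mu$ with $\mu<\lambda$. So it involves
only Schur functions with the 2-core of $\lambda$.

If that core is not empty, no monomial of $J_\lambda\Delta(x)$ has exactly $N/2$ odd exponents.
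Every monomial of $\Delta(x)$ has exactly $N/2$. A product of two such monomials then has
exponents of both parities, and
\begin{equation}\label{van}
\pi_\delta\big(J_\lambda\Delta(x)^2\big)=0\quad\text{if the 2-core of $\lambda$ is not empty.}
\end{equation}

\medskip\noindent{\it The basis.}
We define the observables
\begin{equation}
U_\lambda=\Phi(J_\lambda).
\end{equation}
They span $\mathcal A$, but they are linearly dependent. Let $\mathcal Y^\delta_d$ be the set of
partitions of $2d$ in which every part not congruent to $\delta$ modulo $2$ has even
multiplicity. The identities
\begin{align*}
\prod_{k\ge1}\frac1{(1-y^{2k})(1-y^{4k-2})}&=\prod_{k\ge1}\frac{1+y^{2k}}{1-y^{2k}},\\
\prod_{k\ge1}\frac1{(1-y^{2k-1})(1-y^{4k})}&=\prod_{k\ge1}\frac{1+y^{2k-1}}{1-y^{2k}}
\end{align*}
give $|\mathcal Y^\delta_d|=\dim\mathcal A_d$ on comparing the coefficients of $y^{2d}$. For
$\delta=0$ we use here that the presence of $F_0$ in an even monomial is determined by the other
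factors.

Let $N\ge2d$, and let $f=\sum_{\lambda\in\mathcal Y^\delta_d}f_\lambda J_\lambda$ be nonzero. We
claim that
\begin{equation}\label{claim}
\pi_\delta\big(f\Delta(x)^2\big)\ne0 .
\end{equation}
Choose $\lambda$ maximal in the dominance order with $f_\lambda\ne0$. Then
$f-f_\lambda m_\lambda$ contains no $m_\mu$ with $\mu\ge\lambda$. Extend $\lambda$ by zeros to
length $N$. Its entries not congruent to $\delta$ can be grouped into disjoint pairs
$\lambda_i=\lambda_{i+1}$. For $\delta=1$ this includes the zeros, because the length of
$\lambda$ is then even. With $\rho=(N-1,\dots,1,0)$ and the unit vectors $\mathbf e_i$, put
\[
\omega=2\rho-\sum_{\text{pairs }(i,i+1)}(\mathbf e_i-\mathbf e_{i+1}).
\]
All entries of $\lambda+\omega$ have parity $\delta$. So it suffices to show that
$x^{\lambda+\omega}$ occurs in $f\Delta(x)^2$.

Suppose $\nu+\tau=\lambda+\omega$, where $x^\nu$ occurs in a term $m_\mu$ of $f$ and $x^\tau$
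occurs in $\Delta(x)^2$. Write $|\nu|_r=\nu_1+\dots+\nu_r$. Call $r\in\{0,\dots,N\}$ a cut if it
is not the first index of a pair. At a cut we have $|\tau|_r\le2|\rho|_r=|\omega|_r$, and hence
\begin{equation}\label{cut}
|\mu|_r\ge|\nu|_r\ge|\lambda|_r .
\end{equation}
If $r$ is not a cut, then $r\pm1$ are cuts, and
\[
|\mu|_r\ge\tfrac12\big(|\mu|_{r-1}+|\mu|_{r+1}\big)
\ge\tfrac12\big(|\lambda|_{r-1}+|\lambda|_{r+1}\big)=|\lambda|_r .
\]
Thus $\mu\ge\lambda$, which forces $\mu=\lambda$ and equality in (\ref{cut}). As $\lambda$ is
constant between consecutive cuts, it follows that $\nu=\lambda$ and $\tau=\omega$. To obtain
$x^\omega$ from $\Delta(x)^2$ one must take $x_i^2$ from every factor $(x_i-x_j)^2$ with
$i\le r<j$ for some cut $r$, and $-2x_ix_{i+1}$ from every pair. So $x^{\lambda+\omega}$ has the
coefficient $(-2)^{\#\text{pairs}}f_\lambda\ne0$. This proves (\ref{claim}).

By (\ref{key}) and (\ref{claim}), the $U_\lambda$ with $\lambda\in\mathcal Y^\delta_d$ are
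independent. By the dimension count they form a basis, and the Grassmann integral in (\ref{key})
is injective on $\mathcal A_d$ for $N\ge2d$. Together with (\ref{van}) this gives the following.

\begin{theorem}\label{T1}
For every $\beta>0$, the observables $U_\lambda$ with $\lambda\in\mathcal Y^\delta_d$ form a basis
of $\mathcal A_d$. Moreover $U_\lambda=0$ unless the 2-core of $\lambda$ is empty. In particular
$\mathcal Y^\delta_d\subset\mathcal D_d$.
\end{theorem}

We write $U_\lambda\{B_k=u_k\}$ for the value at $B_k=u_k$, $F_s=0$. It equals the value of
$J_\lambda$ at $p_{2k}=u_k$, $p_{2k-1}=0$. With
$(A)_\lambda=\prod_{(i,j)\in\lambda}(1-Aq^{j-1}t^{1-i})$, the specialization
\cite[VI (6.17)]{Mac} reads
\begin{equation}\label{spec}
M_\lambda\Big\{p_r=\frac{1-A^r}{1-t^r}\Big\}
=\frac{t^{n(\lambda)}(A)_\lambda}{\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j}t^{\lambda'_j-i+1})}.
\end{equation}
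Take $A=e^{-\beta u\ep}$ and $\lambda\in\mathcal D_d$. The numerator and the denominator each have
$d$ factors of order $\ep$ and $d$ factors tending to $2$. Therefore
\begin{equation}\label{eval}
U_\lambda\{B_k=u\}=(-1)^{n(\lambda)}\,[\beta u]^{(0)}_\lambda/H_\lambda .
\end{equation}

\section{Superintegrability of the supereigenvalue models}

Let us compute $\av{U_\lambda}$ for $\lambda\in\mathcal D_d$. If $\lambda$ has more than $N$
parts, then $J_\lambda(x_1,\dots,x_N)=0$ and the average vanishes. So does
$[\beta N]^{(0)}_\lambda$, because of the box $(N+1,1)$. We therefore assume that $\lambda$ has
at most $N$ parts.

Suppose first that $\beta$ is an odd integer and that $a,b$ are positive integers. Then
$t=q^\beta$ in (\ref{lim}). For a linear functional $L$ on polynomials in one variable, put
\begin{equation}
\av f_L=\frac{L^{\otimes N}(f\Delta_q)}{L^{\otimes N}(\Delta_q)},\qquad
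\Delta_q=\prod_{i<j}\Big[(x_i-x_j)\prod_{r=1-\beta}^{\beta-1}(x_i-q^rx_j)\Big].
\end{equation}
We use two known results for $t=q^\beta$ and $0<q<1$. The first is the $q$-Selberg integral of
Kaneko and Macdonald \cite{Kaneko}, \cite[VI.9, Ex.\ 3]{Mac}. For positive integers
$\alpha,\gamma$,
\begin{equation}\label{KM}
L(x^n)=\int_0^1x^{n+\alpha-1}(qx;q)_{\gamma-1}\,d_qx
\quad\Longrightarrow\quad
\av{M_\lambda}_L=M_\lambda(1,t,\dots,t^{N-1})
\frac{(q^\alpha t^{N-1})_\lambda}{(q^{\alpha+\gamma}t^{2N-2})_\lambda},
\end{equation}
where $\int_0^1x^nd_qx=(1-q)/(1-q^{n+1})$. The second is the theorem of Byun and Forrester
\cite[Theorem 1.1]{BF} for the Al-Salam-Carlitz weight $(qx;q)_\infty(qx/v;q)_\infty$, $v<0$. In
terms of the normalized moments of this weight, and using (\ref{spec}), it reads
\begin{equation}\label{ASC}
\sum_{n\ge0}\frac{L(x^n)\,y^n}{(q;q)_n}=\exp\sum_{r\ge1}\frac{1+v^r}{1-q^r}\frac{y^r}r
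\quad\Longrightarrow\quad
\av{M_\lambda}_L=(t^N)_\lambda\,M_\lambda\Big\{p_r=\frac{1+v^r}{1-t^r}\Big\}.
\end{equation}
These results are often stated with $\Delta_q\prod_{i<j}(x_i-tx_j)/(x_i-x_j)$ in place of
$\Delta_q$. The extra factor symmetrizes to a constant, so the averages are the same. Both
identities are rational in $q$ and $v$. Hence they remain valid for $q$ near $-1$ and complex
$v$.

In the limit (\ref{lim}) we have $\Delta_q\to\Delta(x)^2\Delta(z)^{\beta-1}$. Suppose that a
scalar multiple of $L$ converges, on each monomial, to $f\mapsto\int\pi_\delta(f)\,w(z)dz$. Only
finitely many monomials are involved and $I(1)\neq0$, so (\ref{ratio}) gives
\begin{equation}\label{conv}
\av{M_\lambda}_L\to\av{U_\lambda}.
\end{equation}
Since $\beta$ is odd, the content $c$ of a box is an integer whose parity is the colour. For an
integer $k$ we therefore have
\begin{equation}\label{poch}
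(2\ep)^{-d}(q^k)_\lambda=(2\ep)^{-d}\prod_{\text{boxes}}(1-q^{k+c})\to[k]^{(e)}_\lambda,
\qquad e\equiv k\pmod 2.
\end{equation}

\medskip\noindent{\it The Jacobi weight.}
Take $\alpha=2a-\delta$ and $\gamma=2b-1$ in (\ref{KM}). Then
$(qx;q)_{\gamma-1}\to(1-x^2)^{b-1}$, and
\[
(1+q)\int_0^1x^{2j+1}d_qx\to\int_0^1z^jdz,\qquad(1+q)\int_0^1x^{2j}d_qx\to0 .
\]
So $(1+q)L$ has the required limit. We also have
\[
q^\alpha t^{N-1}=q^{\tN+2a-1-\delta},\qquad
q^{\alpha+\gamma}t^{2N-2}=q^{2\tN+2a+2b-3-\delta}.
\]
Both exponents have parity $1-\delta$, because $\tN$ is even. From (\ref{conv}), (\ref{poch}) and
(\ref{eval}) we obtain
\begin{equation}\label{Jac}
\av{U_\lambda}=\frac{(-1)^{n(\lambda)}}{H_\lambda}\;
\frac{[\beta N]^{(0)}_\lambda\,[\tN+2a-1-\delta]^{(1-\delta)}_\lambda}
{[2\tN+2a+2b-3-\delta]^{(1-\delta)}_\lambda}.
\end{equation}

\medskip\noindent{\it The Gaussian weight.}
Take $v={\rm i}=\sqrt{-1}$ in (\ref{ASC}). Put $u=(4\ep)^{1/4}$ and rescale $L$ to
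$\tilde L(x^n)=u^{-n}L(x^n)$. Then $\tilde L(x^n)$ is $u^{-2n}(q;q)_n$ times the coefficient of
$y^n$ in
\[
\exp\sum_{r\ge1}\frac{(1+{\rm i}^r)u^r}{1-q^r}\frac{y^r}r
=e^{y^4/2}\Big(1+\frac{1+{\rm i}}2\,uy+O(u^2)\Big).
\]
Moreover $(q;q)_{2j}\sim u^{4j}j!$ and $(q;q)_{2j+1}\sim2u^{4j}j!$. It follows that
\[
\frac u{1+{\rm i}}\,\tilde L(x^{2j})\to0,\qquad
\frac u{1+{\rm i}}\,\tilde L(x^{2j+1})\to j!\,[y^{2j}]\,e^{y^4/2}
=\frac1{\sqrt{2\pi}}\int_{\mathbb R}z^je^{-z^2/2}dz .
\]
This is the required limit with $\delta=1$. By homogeneity,
\[
\av{M_\lambda}_{\tilde L}=(4\ep)^{-d}(t^N)_\lambda\,
M_\lambda\Big\{p_r=\frac{(1+{\rm i}^r)u^r}{1-t^r}\Big\}.
\]
Here $p_4\to2/\beta$ and all other $p_r\to0$. Hence
\begin{equation}\label{Gau}
\av{U_\lambda}=2^{-d}\,[\beta N]^{(0)}_\lambda\;U_\lambda\{B_k=2\beta^{-1}\delta_{k,2}\}.
\end{equation}

\medskip\noindent{\it General parameters.}
Let us remove the integrality assumptions. The function $\pi_\delta(J_\lambda\Delta(x)^2)$ is a
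symmetric polynomial in $z$ with coefficients rational in $\beta$. So for $\beta>1$ the right
side of (\ref{ratio}) is a ratio of two polynomial averages in the ordinary Jacobi or Gaussian
ensemble with exponent $\beta-1$. Such averages are rational in $(\beta,a,b)$, as one sees by
expanding in Jack polynomials and using \cite{Kadell,Okounkov}.

Thus for $\beta>1$ both sides of (\ref{Jac}) and (\ref{Gau}) are rational functions. They agree
for all odd $\beta\ge3$ and all positive integers $a,b$, so they agree identically. By
analyticity the equalities extend to the connected range (\ref{range}). In that range the
factors in the denominator of (\ref{Jac}) are positive when $\lambda$ has at most $N$ parts.

\medskip\noindent{\it The Laguerre weight.}
Replace $z$ by $z/b$ in the Jacobi case of (\ref{ratio}), and let $b\to\infty$. The two
polynomials in (\ref{ratio}) are homogeneous, and their degrees differ by $d$. Also
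$(1-z/b)^{b-1}\le e^{-z/2}$ for $b\ge2$ and $0<z<b$. By dominated convergence, $b^d$ times
(\ref{Jac}) tends to the Laguerre average
\begin{equation}\label{Lag}
\av{U_\lambda}=\frac{(-1)^{n(\lambda)}}{2^dH_\lambda}\,[\beta N]^{(0)}_\lambda\,
[\tN+2a-1-\delta]^{(1-\delta)}_\lambda .
\end{equation}
We have proved our main result.

\begin{theorem}\label{T2}
Let $N$ be even, let the parameters satisfy {\rm(\ref{range})}, and let
$\lambda\in\mathcal D_d$. If $\lambda$ has more than $N$ parts, then $\av{U_\lambda}=0$. Otherwise
$\av{U_\lambda}$ is given by {\rm(\ref{Jac})} for the Jacobi weight and by {\rm(\ref{Lag})} for
the Laguerre weight, in both sectors. For the Gaussian Neveu-Schwarz model it is given by
{\rm(\ref{Gau})}.
\end{theorem}

By Theorem \ref{T1}, this covers a basis of observables. By (\ref{eval}), each average is a
special value of $U_\lambda$ itself times a product over contents, which is the usual form of
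superintegrability. Formula (\ref{intro}) is (\ref{Lag}) with $\delta=0$ and $a=\frac12$. In this
case the right side of (\ref{ratio}) is an average in the bosonic Gaussian Uglov model, and its
value agrees with the rank two case of the conjecture in \cite{MiMy}.

\section{Character expansion and correlators}

Let $s_1>\dots>s_m\ge0$ with $m$ even, and let $2s+\delta=(2s_1+\delta,\dots,2s_m+\delta)$. We
introduce the coefficients
\begin{equation}
\chi^\lambda_{k|s}=(p_{2k_1}\cdots p_{2k_n}P_{2s+\delta},\,J_\lambda)_\beta .
\end{equation}
They depend neither on $N$ nor on the weight, and they take the place of the symmetric group
characters in the Hermitian matrix model. Let us expand $p_{2k_1}\cdots p_{2k_n}P_{2s+\delta}$ in
the orthogonal basis $J_\lambda$ and apply $\Phi$. By (\ref{norm}) and Theorem \ref{T1}, a
correlator of level $d$ is
\begin{equation}\label{allcor}
\av{B_{k_1}\cdots B_{k_n}F_{s_1}\cdots F_{s_m}}
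=g^{-m/2}\sum_{\lambda\in\mathcal D_d}\frac{H_\lambda}{H'_\lambda}\,\chi^\lambda_{k|s}\,
\av{U_\lambda}.
\end{equation}
With Theorem \ref{T2} this gives all correlators for the weights (\ref{w}). For the model
(\ref{Z}), with $\hbar$ restored, we obtain
\begin{equation}\label{Rcor}
C^{s_1,\dots,s_m}_{k_1,\dots,k_n}=\Big(-\frac2\beta\Big)^{m/2}\Big(\frac\hbar{2\sqrt\beta}\Big)^d
\sum_{\lambda\in\mathcal D_d}\frac{(-1)^{n(\lambda)}\chi^\lambda_{k|s}}{H'_\lambda}\,
[\beta N]^{(0)}_\lambda\,[\tN]^{(1)}_\lambda .
\end{equation}

The even part of $\exp(-\sum\xi_sF_s)$ is the sum of the terms
$(-1)^{m/2}\xi_{s_1}\cdots\xi_{s_m}F_{s_1}\cdots F_{s_m}$. Accordingly we define the polynomials
\begin{equation}
V_\lambda(t,\xi)=\sum_{m\ \rm even}\ \sum_{s_1>\dots>s_m\ge0}(-g)^{-m/2}\,\xi_{s_1}\cdots\xi_{s_m}\,
\Big(e^{-\sum_{k\ge1}t_kp_{2k}}P_{2s+\delta},\,J_\lambda\Big)_\beta .
\end{equation}
Summing (\ref{allcor}) gives the character expansion, as a formal series in the couplings:
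\begin{equation}\label{char}
\Big\langle e^{-\sum_{k\ge1}t_kB_k-\sum_{s\ge0}\xi_sF_s}\Big\rangle
=\sum_{d\ge0}\sum_{\lambda\in\mathcal D_d}\frac{H_\lambda}{H'_\lambda}\,\av{U_\lambda}\,V_\lambda(t,\xi).
\end{equation}
In particular,
\begin{equation}\label{Zchar}
\bar Z=e^{-Nt_0}\sum_{d\ge0}\sum_{\lambda\in\mathcal D_d}
\frac{(-1)^{n(\lambda)}[\beta N]^{(0)}_\lambda[\tN]^{(1)}_\lambda}{2^dH'_\lambda}\;V_\lambda(t,\xi).
\end{equation}
Its part of level $d$ evaluates the term $(-\hat W)^de^{-Nt_0}/d!$ of the $W$-representation.

For some observables the coefficients factorize as well. Put $\xi=0$, $t_0=0$ and
$t_k=-uy^k/(2k)$. Pairing with $\exp\sum_k\beta u_kp_{2k}/(2k)$ is evaluation at $p_{2k}=u_k$,
$p_{2k-1}=0$. Hence $V_\lambda=y^dU_\lambda\{B_k=u/\beta\}$, and (\ref{eval}) turns (\ref{Zchar})
into the formal series
\begin{equation}\label{det}
\Big\langle\prod_{i=1}^N(1-yz_i)^{-u/2}\Big\rangle
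=\sum_{d\ge0}\Big(\frac y2\Big)^d\sum_{\lambda\in\mathcal D_d}
\frac{[u]^{(0)}_\lambda[\beta N]^{(0)}_\lambda[\tN]^{(1)}_\lambda}{H_\lambda H'_\lambda}.
\end{equation}
The coefficient of $uy^k$ on the left is $C_k/(2k)$. Next, replacing $e^{-z}$ by $e^{-\zeta z}$
multiplies $I(B_k)$ by $\zeta^{-k-N\tN/2}$, and differentiation in $\zeta$ inserts powers of
$-B_1$. For all $k\ge1$ and $l\ge0$ we get
\begin{equation}\label{onept}
C_{k,\underbrace{\scriptstyle1,\dots,1}_l}=2k\Big(\frac\hbar{2\sqrt\beta}\Big)^{k+l}\,
\prod_{j=0}^{l-1}(N\tN+2k+2j)\sum_{\lambda\in\mathcal D_k}
\frac{c_\lambda\,[\beta N]^{(0)}_\lambda[\tN]^{(1)}_\lambda}{H_\lambda H'_\lambda},
\end{equation}
where $c_\lambda$ is the product of the contents $c$ over the boxes of colour $0$ other than
$(1,1)$. The cases $k=1,2$ are two of the families found in \cite{CWWZ}.

We close this section with examples at low levels, again with $\hbar=\sqrt\beta$. We use
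$P_2=p_1^2$, $P_4=\frac13(p_1^4+2p_3p_1)$ and $P_{31}=\frac13(p_1^4-p_3p_1)$.

\medskip
(I) At level one, $J_{(2)}=(P_2+\beta p_2)/(1+\beta)$ and $J_{(1,1)}=\frac12(P_2-p_2)$. In the
Ramond sector $\Phi(P_2)=\frac\beta2F_0F_1$, and (\ref{intro}) becomes
\begin{equation}
\av{2B_1+F_0F_1}=N(\tN+1),\qquad\av{2B_1-\beta F_0F_1}=N(\tN-\beta).
\end{equation}
So $C_1=\frac12N\tN$ and $C^{0,1}=N$, as in \cite{CWWZ}.

\medskip
(II) At level two,
\begin{align*}
(1+\beta)(3+\beta)J_{(4)}&=3P_4-2P_{31}+2\beta p_2P_2+\beta^2p_2^2+2\beta p_4,\\
2(1+\beta)^2J_{(3,1)}&=\beta P_4+2P_{31}+\beta(1+\beta)p_2P_2-\beta^2p_2^2-2\beta p_4,\\
2(1+\beta)J_{(2,2)}&=-P_4+2P_{31}+\beta p_2^2+(1-\beta)p_4,\\
2(1+3\beta)J_{(2,1,1)}&=P_4+2\beta P_{31}-(1+\beta)p_2P_2-\beta p_2^2+2\beta p_4,\\
8J_{(1^4)}&=3P_4-2P_{31}-2p_2P_2+p_2^2-2p_4 .
\end{align*}
In the Ramond sector $\Phi(P_4)=\frac\beta2F_0F_2$ and $\Phi(P_{31})=0$. The basis is labelled by
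$(4)$, $(2,2)$, $(2,1,1)$ and $(1^4)$, and (\ref{intro}) gives
\begin{align}
\av{4B_2+2\beta B_1^2+3F_0F_2+2\beta B_1F_0F_1}&=\tfrac12N(\beta N+2)(\tN+1)(\tN+3),\nonumber\\
\av{2(1-\beta)B_2+2\beta B_1^2-\beta F_0F_2}&=\tfrac12N\tN(\tN+1)(\tN-\beta),\nonumber\\
\av{-4B_2+2B_1^2-F_0F_2+(1+\beta)B_1F_0F_1}&=\tfrac12N(N-2)(\tN+1)(\tN-\beta),\nonumber\\
\av{-4B_2+2B_1^2+3\beta F_0F_2-2\beta B_1F_0F_1}&=\tfrac12N(N-2)(\tN-\beta)(\tN-3\beta).
\end{align}
These equations are satisfied by the values obtained from $\hat W^2$ in \cite{CWWZ}:
\begin{align*}
C_2&=\tfrac14N(2\tN^2+\beta),& C_{1,1}&=\tfrac14N\tN(N\tN+2),\\
C^{0,2}&=\tfrac12N(3\tN+1-\beta),& C_1^{0,1}&=\tfrac12N(N\tN+2).
\end{align*}

(III) In the Neveu-Schwarz sector $\Phi(P_2)=\Phi(P_4)=0$ and
$\Phi(P_{31})=-\frac\beta2F_0F_1$. The basis at level two is labelled by $(3,1)$, $(2,2)$ and
$(1^4)$. For the Gaussian weight, (\ref{Gau}) gives
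\begin{align}
\av{2B_2+\beta B_1^2+F_0F_1}&=N(\beta N+2),\nonumber\\
\av{(1-\beta)B_2+\beta B_1^2-\beta F_0F_1}&=\tfrac12(1-\beta)N\tN,\nonumber\\
\av{2B_2-B_1^2-\beta F_0F_1}&=\beta N(N-2).
\end{align}
Thus $\av{B_2}=\frac12N\tN$ and $\av{B_1^2}=\av{F_0F_1}=N$, in agreement with \cite{WWWZ}.

\section{Summary}

We have constructed an explicit basis $U_\lambda$ of the even observables in each sector of the
supereigenvalue model. We have evaluated its averages for all $\beta>0$ and all even $N$, for the
Jacobi and Laguerre weights and for the Gaussian Neveu-Schwarz model. The proof rests on the
identity (\ref{key}), which does not depend on the potential, and on limits of two known
$q$-integrals. The resulting character expansion (\ref{char}) answers the question raised in
\cite{WWWZ}. For the Ramond model of \cite{CWWZ}, the coefficients of the powers of $\hat W$ are
replaced by the product formula (\ref{intro}) and the finite sums (\ref{Rcor}) and
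(\ref{onept}).

We have not treated odd $N$, where only odd observables have nonzero integrals. We have also
defined $U_\lambda$ through an auxiliary space of symmetric functions. It would be useful to
characterize this basis directly by operators in the supereigenvalues.

\begin{thebibliography}{99}
\bibitem{MM} A. Mironov and A. Morozov, Superintegrability summary, arXiv:2201.12917.
\bibitem{Kadell} K.W.J. Kadell, The Selberg-Jack symmetric functions, Adv. Math. 130 (1997) 33.
\bibitem{Okounkov} A. Okounkov, Proof of a conjecture of Goulden and Jackson, Canad. J. Math. 49
(1997) 883.
\bibitem{AIMZ} L. Alvarez-Gaum\'e, H. Itoyama, J.L. Ma\~nes and A. Zadra, Superloop equations and
two-dimensional supergravity, Int. J. Mod. Phys. A 7 (1992) 5337.
\bibitem{CHMS} P. Ciosmak, L. Hadasz, M. Manabe and P. Su{\l}kowski, Super-quantum curves from
super-eigenvalue models, arXiv:1608.02596.
\bibitem{CHJMS} P. Ciosmak, L. Hadasz, Z. Jask\'olski, M. Manabe and P. Su{\l}kowski, From CFT to
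Ramond super-quantum curves, arXiv:1712.07354.
\bibitem{CWWZ} Y. Chen, R. Wang, K. Wu and W.-Z. Zhao, Correlators in the supereigenvalue model in
the Ramond sector, arXiv:2006.11013.
\bibitem{WWWZ} R. Wang, S.-K. Wang, K. Wu and W.-Z. Zhao, Correlators in the Gaussian and chiral
supereigenvalue models in the Neveu-Schwarz sector, arXiv:2009.02929.
\bibitem{Becker} K. Becker and M. Becker, Nonperturbative solution of the super-Virasoro
constraints, Mod. Phys. Lett. A 8 (1993) 1205.
\bibitem{BO} V. Bouchard and K. Osuga, Supereigenvalue models and topological recursion,
arXiv:1802.03536.
\bibitem{Osuga} K. Osuga, Topological recursion in the Ramond sector, arXiv:1909.08551.
\bibitem{WLLZ} R. Wang, F. Liu, M.-L. Li and W.-Z. Zhao, Supersymmetric partition function
hierarchies and character expansions, arXiv:2208.03671.
\bibitem{Uglov} D. Uglov, Yangian Gelfand-Zetlin bases, $\mathfrak{gl}_N$-Jack polynomials and
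computation of dynamical correlation functions in the spin Calogero-Sutherland model, Commun.
Math. Phys. 191 (1998) 663.
\bibitem{BBT} A.A. Belavin, M.A. Bershtein and G.M. Tarnopolsky, Bases in coset conformal field
theory from AGT correspondence and Macdonald polynomials at the roots of unity, arXiv:1211.2788.
\bibitem{IOY} H. Itoyama, T. Oota and R. Yoshioka, 2d-4d connection between $q$-Virasoro/$W$ block
at root of unity limit and instanton partition function on ALE space, arXiv:1308.2068.
\bibitem{BV} M. Bershtein and A. Vargulevich, NSR singular vectors from Uglov polynomials,
arXiv:2202.11810.
\bibitem{Kimura} T. Kimura, $\beta$-ensembles for toric orbifold partition function, Prog. Theor.
Phys. 127 (2012) 271.
\bibitem{MiMy} V. Mishnyakov and I. Myakutin, Superintegrability of the monomial Uglov matrix
model, arXiv:2403.19538.
\bibitem{Mac} I.G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University
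Press, 1995.
\bibitem{Nimmo} J.J.C. Nimmo, Hall-Littlewood symmetric functions and the BKP equation, J. Phys. A
23 (1990) 751.
\bibitem{Kaneko} J. Kaneko, $q$-Selberg integrals and Macdonald polynomials, Ann. Sci. \'Ecole Norm.
Sup. 29 (1996) 583.
\bibitem{BF} S.-S. Byun and P.J. Forrester, On the superintegrability of the Gaussian $\beta$
ensemble and its $(q,t)$ generalisation, arXiv:2505.12927.
\end{thebibliography}

\end{document}
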